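# Blackwell's theorem for Markov chains: an exact criterion, and vanishing drift with infinite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korshunov proved Blackwell's renewal theorem for asymptotically space-homogeneous Markov chains with positive drift. He assumed an integrable majorant for the jumps and an a priori bound on the renewal measure. We replace these assumptions by a condition on long jumps across a level. For integer-valued or stochastically monotone chains, this condition is necessary and sufficient for Blackwell's theorem together with tightness of overshoots. The sufficiency follows from a general theorem in which the jump laws need not converge and the drift may vanish. That theorem also gives a local renewal theorem for vanishing drift and infinite variance, a case left open by Denisov, Korshunov and Wachtel. In this case a Dini-type condition is used, and we show that it cannot be omitted.

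## 1. Introduction and results

Let $G=\mathbb R$ or $\mathbb Z$, and let $\lambda$ be Lebesgue or counting measure respectively. A law on $G$ is *aperiodic* if its characteristic function differs from $1$ for $0<|\theta|<\Theta$, where $\Theta=\infty$ on $\mathbb R$ and $\Theta=2\pi$ on $\mathbb Z$.

Let $X_n$ be a Markov chain on $G$ with kernel $P$ and arbitrary initial law. Let $\xi(y)$ be its jump from $y$. Put
$$U(B)=\sum_{n\ge0}\mathbf P(X_n\in B),\qquad p=\mathbf P(\sup_nX_n=\infty),\qquad \tau_x=\inf\{n\ge0:X_n>x\}.$$
Convergence of measures means vague convergence, as $x\to\infty$ in $G$. Thus $U(x+\cdot)\to c\lambda$ means $U(x,x+h]\to ch$ on $\mathbb R$, and $U\{x\}\to c$ on $\mathbb Z$. We call a quantity $a_A(x)$ *negligible* if
$$\lim_{A\to\infty}\limsup_{x\to\infty}|a_A(x)|=0.$$

### 1.1 Previous results

**Positive drift.** Korshunov [1, Theorem 1] assumes that $\xi(y)\Rightarrow\xi$ as $y\to\infty$, where $\xi$ is aperiodic with mean $m>0$, and that:

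- all the $|\xi(y)|$ have a common integrable stochastic majorant;
- the chain is transient and $\sup_kU(k,k+1]<\infty$;
- $p_0=\lim\mathbf P(X_n>0)$ exists.

He proves $U(x+\cdot)\to(p_0/m)\lambda$. (The factor $p_0$ appears in his proof but is missing from the arXiv statement.) He also shows that uniform integrability cannot replace the majorant. The later versions in [2, Theorem 4] and [3] keep the majorant. Related stability questions for one-sided Volterra equations are studied in [6].

**Vanishing drift.** Denisov, Korshunov and Wachtel [2] prove local renewal theorems for drift $v(x)\to0$ when the truncated jumps have a square-integrable majorant. When $xv(x)\to\infty$ they obtain $U(x,x+h]\sim h/v(x)$ [2, Theorem 3 and Corollary 7]. They write: "We believe that Theorem 3 remains valid for chains with unbounded second moments, but we do not know how to prove it." For such heavy-tailed chains, recurrence and transience are classified in [4].

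### 1.2 An exact criterion for positive drift

Let $I_j=[j,j+1)\cap G$ for $j\in\mathbb Z$, and put
$$\Lambda_A^+(z)=\sum_{A\le j\le z-A}\ \sup_{y\in I_j}P(y,(z,\infty)),\qquad
\Lambda_A^-(z)=\sum_{j\ge z+A}\ \sup_{y\in I_j}P(y,(-\infty,z]).$$
Consider the following properties.

- **(C$^\pm$)** $\Lambda_A^\pm(z)$ is negligible.
- **(B)** $U(x+\cdot)\to(p/m)\lambda$, and the expected number of upcrossings $\sum_n\mathbf P(X_n\le z<X_{n+1})$ is finite for all large $z$.
- **(O)** Overshoots are tight: $\mathbf P(\tau_x<\infty,\ X_{\tau_x}>x+A)$ is negligible.

**Theorem 1.** *Let $\xi(y)\Rightarrow\xi$ as $y\to\infty$, where $\xi$ is aperiodic with mean $m\in(0,\infty)$.*

*(a) Conditions (C$^+$) and (C$^-$) together imply (B) and (O). They also imply that $X_n\to\infty$ a.s. on $\{\sup X_n=\infty\}$.*

*(b) Let $p>0$. Suppose that $G=\mathbb Z$, or that $P(y,(z,\infty))$ is nondecreasing in $y$ for every $z$. Then*
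$$(\mathrm B)\text{ and }(\mathrm O)\iff(\mathrm C^+)\text{ and }(\mathrm C^-).$$
*Moreover, if one of (C$^+$) and (C$^-$) holds, then (B) is equivalent to the other.*

Part (a) contains Korshunov's theorem. A majorant $\Xi$ gives $\Lambda^\pm_A\le\sum_{i\ge A-2}\mathbf P(\Xi\ge i)$, and under his transience assumption $p_0=p$. His assumptions on $U$ and $p_0$ are therefore unnecessary. Part (a) also needs no moments of the $\xi(y)$ and no condition on the negative half-line.

Under (C$^-$), the limit in (B) makes the expected number of downcrossings finite, so the second clause of (B) is automatic. For example, for an integer-valued chain with nonnegative jumps and $p>0$, we have $U\{x\}\to p/m$ *if and only if* (C$^+$) holds.

**Example 1.** From an integer $y\ge1$, jump to $2y$ with probability $\varepsilon(y)\to0$, and otherwise to $y+\xi$, where $\xi\ge1$. Then
$$U\{x\}\to1/m\iff\sum_{z<y\le2z}\varepsilon(y)\to0 .$$
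This covers $\varepsilon(y)\sim1/(y\log y)$, for which there is no integrable majorant. It also covers $\varepsilon(2^n)=1/n$ with $\varepsilon=0$ elsewhere, for which the mean jumps are unbounded.

**Example 2.** Property (O) cannot be dropped from the equivalence. Start at $0$ and step by $+1$ with probability $1/2$. For $n\ge2$ and $4^n\le y<2\cdot4^n$, jump between $y$ and $y+4^n$, in each direction, with probability $1/n$. Otherwise stay put. The constant $u=2$ solves $u=\delta_0+uP$. On each $[0,4^n)$ this is a closed system with a unique solution. So $U\{x\}\equiv2=1/m$, although (C$^+$) fails.

### 1.3 The general theorem

For a random variable $\eta$ put $\phi_\eta(t)=\mathbf P(\eta>t)-\mathbf 1\{t<0\}$. If $\eta$ is integrable, then $\int\phi_\eta=\mathbf E\eta$. Write $\phi_y=\phi_{\xi(y)}$ and
$$\Phi(y,z)=\phi_y(z-y)=P(y,(z,\infty))-\mathbf 1\{y>z\}.$$
Thus $|\Phi(y,z)|$ is the probability that the jump from $y$ crosses the level $z$.

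Near $x$ we compare the chain with a random walk. For each real $x\ge0$ choose a $G$-valued step $\eta_x$ with mean $v(x)>0$, and a length $\ell(x)\ge1$. Only large $x$ matter. Put
$$T_x(R)=\mathbf E\frac{\eta_x^2}{R+|\eta_x|},\qquad M_x(R)=v(x)+T_x(R),\qquad W_A(x)=\{y:|y-x|\le A^2\ell(x)\}.$$
We assume:

- **(M1)** $\sup_x\mathbf E|\eta_x|<\infty$, and every weak limit point of $\eta_x$ as $x\to\infty$ is aperiodic.
- **(M2)** $T_x(A\ell(x))/v(x)$ is negligible.
- **(M3)** For some $c,R_0>0$, $\ \mathbf E[\eta_x^2;|\eta_x|\le R]\ge cRT_x(R)$ whenever $R_0\le R\le\ell(x)$.
- **(M4)** $\ell(x)=o(x)$. For each $A$, the ratios $v(y)/v(x)$ and $\ell(y)/\ell(x)$ tend to $1$ uniformly in $y\in W_A(x)$.

The length $\ell$ is the scale beyond which drift dominates fluctuations. Condition (M3) is vacuous if $\ell$ is bounded.

**Theorem 2.** *Assume (M1)–(M4), and that the following three quantities are negligible:*
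$$D_A(x)=\sup_{y\in W_A(x)\cap G}\Big|\frac1{v(x)}\int_{|t|\le A\ell(x)}\phi_y(t)\,dt-1\Big|,$$
$$\Delta_A(x)=\int_{|t|\le A\ell(x)}\ \sup_{y\in W_A(x)\cap G}|\phi_y(t)-\phi_{\eta_x}(t)|\,\frac{dt}{M_x(|t|)},$$
$$\Lambda_A(x)=\sum_{j\ge A,\ |j-x|\ge A\ell(x)}\frac1{v(j)}\sup_{y\in I_j}|\Phi(y,x)|.$$
*Then*
$$v(x)\,U(x+\cdot)\to p\lambda .$$
*Also $X_n\to\infty$ a.s. on $\{\sup X_n=\infty\}$, and every sufficiently high level has a finite expected number of upcrossings.*

The jump laws need not converge. For instance, suppose they have an integrable majorant, their limit points are aperiodic, and $\liminf\mathbf E\xi(y)>0$. Suppose also that the Lévy distance between $\xi(x)$ and $\xi(y)$ tends to $0$ as $x\to\infty$ with $|x-y|\le1$. Take $\eta_x=\xi(\lfloor x\rfloor)$ and $\ell=1$. Dominated convergence along weakly convergent subsequences verifies the hypotheses, so $\mathbf E\xi(x)\,U(x+\cdot)\to p\lambda$.

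### 1.4 Vanishing drift and infinite variance

Let $\xi$ be centred and aperiodic. Suppose $V(R)=\mathbf E[\xi^2;|\xi|\le R]$ is regularly varying with index $2-\alpha$, where $1<\alpha\le2$. This covers the domain of attraction of every stable law with index in $(1,2]$.

Let $v>0$ tend to $0$ and be regularly varying with index $-\beta$, where $0\le\beta<\alpha-1$. Choose $\ell$, regularly varying with index $\beta/(\alpha-1)<1$, such that $V(\ell(x))/\ell(x)\sim v(x)$.

**Theorem 3.** *Suppose that $\mathbf E\xi(y)\sim v(y)$, that $\mathbf P(|\xi(y)|>t)\le CV(t)/t^2$ for large $y$ and $t$, and that for every $A$*
$$\int_{|t|\le A\ell(x)}\ \sup_{|y-x|\le A\ell(x)}\big|\mathbf P(\xi(y)>t)-\mathbf P(\xi>t)\big|\,\frac{1+|t|}{1+V(|t|)}\,dt\to0.\tag{1}$$
*Then $v(x)U(x+\cdot)\to p\lambda$.*

*In particular, on $\mathbb R$, let $X_{n+1}=(X_n+v(X_n)+\xi_{n+1})^+$, where the $\xi_n$ are independent copies of $\xi$. Then $U(x,x+h]\sim h/v(x)$ for every $h>0$.*

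For $\alpha<2$, condition (1) says that the relative error in the tails has a small integral against $dt/|t|$ at large $|t|$. A uniformly small relative error is not enough.

**Theorem 4.** *Let $1<\alpha<2$, $0<\beta<\alpha-1$ and $v(y)=\frac18(1+y)^{-\beta}$. Let $F$ be the law on $\mathbb Z$ with $F\{0\}=1/2$ and $F\{t\}=c|t|^{-1-\alpha}$ for $t\ne0$. There is a chain on $\mathbb Z$ with $X_n\to\infty$ a.s., $\mathbf E\xi(y)=v(y)$ for $y\ge0$, and*
$$\sup_t\Big|\frac{\mathbf P(\xi(y)=t)}{F\{t\}}-1\Big|\to0\quad\text{as }y\to\infty,$$
*for which $\log\big(v(y)U\{y\}\big)$ is unbounded as $y\to\infty$.*

So for infinite variance, the statement expected in [2] is true under (1) and false in general. The threshold $\alpha-1$ is natural, since for $\beta>\alpha-1$ the chain can be recurrent [4, Theorem 2.1].

Two things are not settled here. We do not treat the critical regime $\ell(x)\asymp x$. For non-monotone chains on $\mathbb R$, our proof gives the necessity in Theorem 1 only with infima in place of the suprema in $\Lambda_A^\pm$.

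**Method.** As in [1], we count crossings of a level. Instead of the Choquet–Deny theorem we use a quantitative inversion in the Wiener algebra, whose use in renewal theory goes back to [5] and [7]. Freezing coefficients and proving a priori bounds by contradiction are standard devices from elliptic equations.

## 2. An inversion lemma

In Sections 2–4 the hypotheses of Theorem 2 are in force. Constants $c,C>0$ may depend on the family $(\eta_x)$ and on a test function, but not on $x$ or $A$.

We drop $x$ from the notation and write
$$\phi=\phi_\eta,\qquad V_\eta(R)=\mathbf E[\eta^2;|\eta|\le R],\qquad N(R)=RM(R).$$
The functions $T$ and $M$ decrease, while $RT(R)$ and $N$ increase. So each changes by a factor of at most $2$ when $R$ doubles. Also
$$\int|\phi(t)|\min(1,|t|/R)\,dt\le\mathbf E\min(|\eta|,\eta^2/R)\le2T(R).\tag{2}$$
By (M1), $M\le C$, the laws of $\eta_x$ are tight, and $\delta_0$ is not a limit point. After enlarging $R_0\ge1$ we therefore have $V_\eta(R_0)\ge c$, and hence $M(R_0)\ge c$, for large $x$.

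Let $\mathcal F$ be the class of functions $f(y)=\int e^{i\theta y}g(\theta)\,d\theta$ with $g\in C_c^\infty(-\Theta,\Theta)$. Put $\|k\|_*=\sum_j\sup_{[j,j+1]}|k|$.

**Lemma 5.** *Let $f\in\mathcal F$. For all large $x$ there is a continuous function $k$ such that, for all $y$ and $t$,*
$$\int\phi(s)k(y+s)\,ds=f(y),\qquad\|k\|_*\le\frac Cv,\qquad\|k(\cdot+t)-k\|_*\le\frac C{M(|t|)}.$$

**Proof.** Write $\hat u(\theta)=\int e^{i\theta t}u(t)\,dt$ and $\|\hat u\|=\|u\|_{L^1}$. This norm is submultiplicative and dominates the supremum norm. It is invariant under dilations and under multiplication by $e^{it\theta}$. If $h\in C^1$ is supported in $[-r,r]$, then
$$\|h\|\le Cr\sup|h'|.\tag{3}$$
This is a form of the Carlson–Beurling inequality: scale to $r=1$ and use Cauchy–Schwarz and Plancherel.

Fix a smooth function $\omega$ supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Put $\omega_R(\theta)=\omega(R\theta)$ and $\zeta_R=\omega_R-\omega_{2R}$. Then $\zeta_R$ is supported in $\frac1{4R}\le|\theta|\le\frac1R$. Call the numbers $R_02^i$, $i\ge0$, *dyadic*. Choose $\Theta_0\in[1,\Theta)$ with $\operatorname{supp}g\subset[-\Theta_0,\Theta_0]$.

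Let $\gamma=\hat\phi$. Then $\gamma(\theta)=\mathbf E[\eta\,\rho(\theta\eta)]$, where $\rho(s)=(e^{is}-1)/(is)$, and $\gamma$ is $C^1$ away from $0$. Since $|\rho(s)-1|+|s\rho'(s)|\le C|s|/(1+|s|)$,
$$|\gamma(\theta)-v|+|\theta\gamma'(\theta)|\le CT(1/|\theta|).\tag{4}$$

*Step 1: low frequencies.* We have $\|\omega_R\cdot(e^{i\theta t}-1)\|\le C\min(1,|t|/R)$. So (2) gives $\|\omega_R(\gamma-v)\|\le C_1T(R)$, with an absolute constant $C_1$.

Let $L$ be the least dyadic number with $C_1T(L/2)\le v/2$. By (M2), $L\le C\ell$ for large $x$. Since $\omega_{L/2}=1$ on $[-1/L,1/L]$, we have $|\gamma|\ge v/2$ there, and
$$\frac{\omega_L}\gamma=\frac{\omega_L}v\sum_{n\ge0}\Big(-\frac{\omega_{L/2}(\gamma-v)}v\Big)^n,\qquad\Big\|\frac{\omega_L}\gamma\Big\|\le\frac Cv.\tag{5}$$

*Step 2: a lower bound.* First,
$$V_\eta(R)\ge cRT(R)\qquad(R_0\le R\le L).\tag{6}$$
This holds at $R_0$ because $V_\eta(R_0)\ge c$ and $T\le C$. It holds up to $\max(R_0,\ell)$ by (M3). It extends to $L\le C\ell$ because $V_\eta$ increases and $T$ decreases.

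We claim that
$$|\gamma(\theta)|\ge cM(1/|\theta|)\qquad(0<|\theta|\le\Theta_0).\tag{7}$$
Put $R=1/|\theta|$ and consider three ranges.

- If $R\ge L$, then $M(R)\le Cv$ and Step 1 applies.
- If $R_0\le R\le L$, then $|\gamma(\theta)|\ge R\,\mathbf E(1-\cos\theta\eta)\ge V_\eta(R)/(3R)\ge cT(R)$. By (4) it follows that $v\le C|\gamma(\theta)|$ as well.
- If $1/R_0\le|\theta|\le\Theta_0$, then $|\mathbf Ee^{i\theta\eta}-1|\ge c$ for large $x$, by tightness and aperiodicity of the limit points. Also $M\le C$.

*Step 3: high frequencies.* By (3), (4) and (7),
$$\|g(1-\omega_{R_0})/\gamma\|\le C,\qquad\|\zeta_R/\gamma\|\le C/M(R)\quad(R\ge R_0).$$
For $R_0\le R\le L$, (6) gives $T(R)-T(2R)\ge V_\eta(R)/(6R)\ge cT(R)$. So $T$ decreases geometrically along the dyadic numbers up to $L$.

Let $S\in(R_0,L]$ be dyadic. Minimality of $L$ gives $T(S/2)\ge cv$. Summing over dyadic $R$,
$$\sum_{R<S}\frac1{M(R)}\le\frac C{T(S/2)}\le\frac C{M(S)}.$$
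Since $1-\omega_S=1-\omega_{R_0}+\sum_{R<S}\zeta_R$, we obtain
$$\|g(1-\omega_S)/\gamma\|\le C/M(S)\qquad\text{for all dyadic }S\le L.\tag{8}$$
Taking $S=L$ and using (5) gives $\|g/\gamma\|\le C/v$.

*Step 4: the multiplier $\mu(\theta)=\theta/\gamma(\theta)$.* We show that
$$\|\omega_S\,\mu\|\le C/N(S)\qquad\text{for all dyadic }S.\tag{9}$$
With $\rho_1(s)=(\rho(s)-1)/s$ we have
$$\frac1{\mu(\theta)}=\frac v\theta+\mathbf E[\eta^2\rho_1(\theta\eta)],\qquad|s\rho_1'(s)|+|\rho_1(s)-\rho_1(-s)|\le\frac{C|s|}{(1+|s|)^2}.$$
Moreover
$$N'(R)=v+\mathbf E\frac{|\eta|^3}{(R+|\eta|)^2}.$$
Hence, for $R=1/|\theta|$, both $|\theta(1/\mu)'(\theta)|$ and $|1/\mu(\theta)-1/\mu(-\theta)|$ are at most $CRN'(R)$. By (7), $|\mu(\pm\theta)|\le C/N(R)$ for $R\ge R_0$. Therefore
$$|\theta\mu'(\theta)|+|\mu(\theta)-\mu(-\theta)|\le CH(R),\qquad H(R):=\frac{RN'(R)}{N(R)^2}.$$
The function $H$ changes by a bounded factor on each interval $[R,2R]$.

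Put $\mu_R=\mu(1/R)$. By the last bound and (3), the function
$$\omega_R(\mu-\mu_R)-\omega_{2R}(\mu-\mu_{2R})=\zeta_R(\mu-\mu_R)+\omega_{2R}(\mu_{2R}-\mu_R)$$
has norm at most $CH(R)$. Sum over dyadic $R\ge S$. The sum telescopes, and $\omega_R(\mu-\mu_R)\to0$ pointwise. Thus
$$\|\omega_S\mu\|\le C|\mu_S|+C\int_S^\infty\frac{N'(R)}{N(R)^2}\,dR\le\frac C{N(S)},$$
which is (9).

*Step 5: conclusion.* We claim that $\|(e^{it\theta}-1)g/\gamma\|\le C/M(|t|)$. For $|t|\ge L$ this follows from Step 3, since then $M(|t|)\le Cv$.

Otherwise let $S\le L$ be the least dyadic number with $S\ge|t|$, so that $M(S)\ge cM(|t|)$. Write
$$(e^{it\theta}-1)\frac g\gamma=(e^{it\theta}-1)\frac{g(1-\omega_S)}\gamma+\frac{e^{it\theta}-1}\theta\,g\,\omega_S\mu .$$
Since $\|(e^{it\theta}-1)/\theta\|=|t|\le S$, the claim follows from (8) and (9).

Now put $k(y)=\int e^{i\theta y}g(\theta)\gamma(\theta)^{-1}d\theta$. It solves the required equation and satisfies both bounds in $L^1$. Any integrable $u$ with spectrum in $[-\Theta_0,\Theta_0]$ equals its convolution with a fixed Schwartz function, so $\|u\|_*\le C\|u\|_{L^1}$. This gives the stated bounds. ∎

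## 3. The flux determines the measure

For a measure $\sigma\ge0$ on $G\cap[0,\infty)$, define its size and its flux by
$$[\sigma]=\sup_{j\ge0}v(j)\sigma(I_j),\qquad J_\sigma(z)=\int\Phi(y,z)\,\sigma(dy).$$
If $[\sigma]<\infty$, the integral converges absolutely. Indeed, $\Lambda_A(z')<\infty$ for some $A$ and some $z'\ge z$, and $|\Phi(y,z)|\le|\Phi(y,z')|$ for $y>z'$.

**Proposition 6.** *Let $\sigma_n$ be carried by $[a_n,\infty)$, where $a_n\to\infty$, and let $[\sigma_n]\le1$. Let $x_n\to\infty$ in $G$. Suppose that for some real $q$*
$$\sup_{x_n/2\le z\le2x_n}|J_{\sigma_n}(z)-q|\to0 .$$
*Then $v(x_n)\sigma_n(x_n+\cdot)\to q\lambda$. In particular, $q\ge0$.*

**Proof.** Fix $f\in\mathcal F$ and $A\ge4$. Write $x=x_n$, $\sigma=\sigma_n$, $v=v(x)$, $\ell=\ell(x)$ and $W=W_A(x)$. In this proof "negligible" refers to letting $n\to\infty$ and then $A\to\infty$.

By (M4), for large $n$ we have $W\subset[x/2,2x]$, and every unit interval meeting $W$ has $\sigma$-mass at most $C/v$.

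Let $\chi(y)$ equal $1$ for $|y-x|\le A^2\ell/4$, vanish for $|y-x|\ge A^2\ell/2$, and be linear in between. Put $K(y)=k(y-x)$, with $k$ from Lemma 5, and $\psi_y(t)=\phi_y(t)\mathbf 1\{|t|\le A\ell\}$. We evaluate
$$Z=v\int\sigma(dy)\,\chi(y)\int\psi_y(t)K(y+t)\,dt$$
in two ways.

*First evaluation.* With $d_y=\psi_y-\phi$,
$$\int\psi_y(t)K(y+t)\,dt-f(y-x)=K(y)\int d_y(t)\,dt+\int d_y(t)\big(K(y+t)-K(y)\big)dt.$$
For $y\in W$ we have $|\int d_y|\le vD_A(x)$. Integrate against $v\chi\,d\sigma$ and apply Lemma 5. On $|t|>A\ell$ use $M\ge v$ and (2). This gives
$$\Big|Z-v\int\chi(y)f(y-x)\,\sigma(dy)\Big|\le C\Big(D_A(x)+\Delta_A(x)+\frac{T(A\ell)}v\Big),\tag{10}$$
which is negligible.

*Second evaluation.* By Fubini's theorem, $Z=v\int K(z)\tilde J(z)\,dz$, where
$$\tilde J(z)=\chi(z)\int\psi_y(z-y)\,\sigma(dy)+\int\big(\chi(y)-\chi(z)\big)\psi_y(z-y)\,\sigma(dy).\tag{11}$$
Suppose $\chi(z)\ne0$ and $n$ is large. If $y\in I_j$ and $|y-z|>A\ell$, then $|j-z|\ge\frac A2\ell(z)$ by (M4). Since $a_n\to\infty$, the first integral in (11) differs from $J_\sigma(z)$ by at most $\Lambda_{A/2}(z)$.

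In the second integral only points $y\in W$ contribute. The function $\bar\phi(t)=\sup_{y\in W\cap G}|\phi_y(t)|$ is at most $1$, and it is nonincreasing in $|t|$ on each half-line. Summing over unit intervals, we bound the second integral in absolute value by
$$\frac4{A^2\ell}\cdot\frac Cv\Big(1+\int_{|t|\le A\ell}|t|\,\bar\phi(t)\,dt\Big).$$
Now use $\bar\phi\le|\phi|+\sup_y|\phi_y-\phi|$ and (2). Use also $N(A\ell)\ge c$, and $|t|\le N(A\ell)/M(|t|)$ for $|t|\le A\ell$. The last display is then at most
$$\frac{C\,N(A\ell)}{A^2\ell v}\big(1+\Delta_A(x)\big)=\frac CA\cdot\frac{M(A\ell)}v\big(1+\Delta_A(x)\big),$$
which is negligible by (M2).

Thus $\sup_z|\tilde J(z)-q\chi(z)|$ is negligible. Since $v\|K\|_{L^1}\le C$, so is $Z-qv\int K\chi$. Finally,
$$\int\chi(y)f(y-x)\,dy=\int K(z)\int\chi(z-t)\phi(t)\,dt\,dz .$$
We have $|\chi(z-t)-\chi(z)|\le\min(1,|t|/(A\ell))$. By (2), the inner integral differs from $v\chi(z)$ by at most $2T(A\ell)$. Together with (10), this shows that
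$$v\int\chi(y)f(y-x)\,\sigma(dy)-q\int\chi(y)f(y-x)\,dy\quad\text{is negligible.}\tag{12}$$

*Identification of the limit.* The measures $v(x_n)\sigma_n(x_n+\cdot)$ are vaguely relatively compact. Any limit point $\nu$ is carried by $G$ and has uniformly bounded mass on unit intervals. The function $f$ decays rapidly and $\chi=1$ on $[x-A,x+A]$. So (12) gives $\int f\,d\nu=q\int f\,dy$ for every $f\in\mathcal F$.

If $G=\mathbb R$, then $\mathcal F$ is dense in the Schwartz space, so $\nu=q\lambda$.

If $G=\mathbb Z$, choose $g\in C_c^\infty(-2\pi,2\pi)$ with $\sum_jg(\theta+2\pi j)=1/(2\pi)$. Then $f(j)=\mathbf 1\{j=0\}$ on $\mathbb Z$ and $\int f=2\pi g(0)=1$. The integer translates of $f$ give $\nu=q\lambda$. ∎

## 4. Proof of Theorem 2

Let $\kappa_b=\inf\{n\ge0:X_n<b\}$, and put
$$U_y^{b,r}=\sum_{i<r}\mathbf P_y(X_i\in\cdot\,,\ i<\kappa_b),\qquad U_y^b=U_y^{b,\infty}.$$
Given the past, $\Phi(X_i,z)$ is the conditional mean of $\mathbf 1\{X_{i+1}>z\}-\mathbf 1\{X_i>z\}$. Hence for finite $r$
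$$J_{U_y^{b,r}}(z)=\mathbf P_y(X_{r\wedge\kappa_b}>z)-\mathbf 1\{y>z\}\in[-1,1].\tag{13}$$

**Step 1: there are $b_0$ and $C_0$ such that $[U_y^b]\le C_0$ for all $b\ge b_0$ and all $y$.**

Suppose not. Since $U_y^b$ decreases in $b$, for every $n$ there are $y_n$ and a finite $r_n$ with $[U_{y_n}^{n,r_n}]\ge n$. This size is finite because $v$ is bounded. Divide the measure by its size and call the result $\sigma_n$.

Then $\sigma_n$ is carried by $[n,\infty)$, $[\sigma_n]=1$, and $|J_{\sigma_n}|\le1/n$. Choose integers $x_n\ge n$ with $v(x_n)\sigma_n(I_{x_n})\ge1/2$. This contradicts Proposition 6 with $q=0$.

**Step 2: there is $b\ge b_0$ such that $\mathbf P_y(\kappa_b<\infty)\le1/2$ for all $y\ge5b$.**

For $b\ge b_0$, Step 1 shows that $X_n\to\infty$ a.s. on $\{\kappa_b=\infty\}$. Letting $r\to\infty$ in (13), by dominated convergence,
$$J_{U_y^b}(z)=-\mathbf P_y(\kappa_b<\infty)\qquad(b\le z<y).$$
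If the claim fails, there are $y_n\ge5n$ such that $\mathbf P_{y_n}(\kappa_n<\infty)\to s\ge1/2$ along a subsequence. Apply Proposition 6 to $\sigma_n=U_{y_n}^n/C_0$ and $x_n=2n$. Here $q=-s/C_0<0$, a contradiction.

**Step 3: the limit.** Fix $b$ as in Step 2. An *excursion* starts when the chain is in $[5b,\infty)$ and ends when it next falls below $b$. Given the past, each excursion lasts forever with probability at least $1/2$. So the expected number of excursions is at most $2$.

Write $U_a$ for the restriction of $U$ to $[a,\infty)$. By Step 1 and the strong Markov property, $[U_{5b}]\le2C_0$. Also, almost surely either $X_n\to\infty$ or $X_n<5b$ eventually. In particular $\mathbf P(X_n>z)\to p$ for $z\ge5b$.

For $5b\le a\le z$ put
$$e_a(z)=\int_{y<a}P(y,(z,\infty))\,U(dy).$$
Take the identity (13) without killing and let $r\to\infty$. Use monotone convergence on $\{y<a\}$ and dominated convergence on $\{y\ge a\}$. This gives
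$$J_{U_a}(z)+e_a(z)=p-\mathbf P(X_0>z).\tag{14}$$
Hence $e_a(z)<\infty$, and so the expected number of upcrossings of $z$ is finite. By dominated convergence, $e_a(z)\to0$ as $z\to\infty$. Thus $J_{U_a}(z)\to p$ for each fixed $a\ge5b$.

Given $x_n\to\infty$ in $G$, choose $a_n\to\infty$ so slowly that $a_n\le x_n/2$ and $\sup_{z\ge x_n/2}|J_{U_{a_n}}(z)-p|\to0$. Proposition 6, applied to $U_{a_n}/(2C_0)$, gives $v(x_n)U(x_n+\cdot)\to p\lambda$. ∎

## 5. Proof of Theorem 1

**(a)** Apply Theorem 2 with $\eta_x=\xi$, $v=m$ and $\ell=1$. Conditions (M1)–(M4) are immediate.

At each continuity point $t$ of $\phi_\xi$ we have $\phi_y(t)\to\phi_\xi(t)$ as $y\to\infty$. By bounded convergence,
$$\Delta_A(x)\to0,\qquad\limsup_x D_A(x)\le\frac1m\int_{|t|>A}|\phi_\xi| .$$
Also $\Lambda_A=(\Lambda_A^+ +\Lambda_A^-)/m$. Theorem 2 now gives everything except (O).

The quantities in (C$^\pm$) and (O) are monotone in $A$, so from now on $A$ is an integer. For large $A$,
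$$\mathbf P(\tau_x<\infty,\ X_{\tau_x}>x+A)\le\mathbf P(X_0>x+A)+e_A(x+A)+C\Lambda_A^+(x+A).$$
This proves (O).

**(b)** Define $\underline\Lambda_A^\pm$ like $\Lambda_A^\pm$, with infima in place of suprema. On $\mathbb Z$ the two agree. For a monotone chain, comparing neighbouring cells gives $\Lambda_{A+1}^\pm\le\underline\Lambda_A^\pm$. In both cases (C$^\pm$) is equivalent to negligibility of $\underline\Lambda_A^\pm$. In view of (a), it suffices to prove two claims.

*Claim 1: under (B), conditions (C$^+$) and (C$^-$) are equivalent.*

A high level $z$ is a.s. crossed finitely often, and $U$ is locally finite above it. So $\mathbf P(X_n>z)\to p$. Counting crossings gives the absolutely convergent identity
$$\int\Phi(y,z)\,U(dy)=p-\mathbf P(X_0>z).$$
Split the integral into three parts.

- The part $y<A$ tends to $0$ as $z\to\infty$, by dominated convergence.
- The part over the cells $I_j$ with $|j-z|<A$ differs negligibly from $(p/m)\int\phi_\xi=p$. This follows from the vague convergence in (B), because $\phi_y(t')\to\phi_\xi(t)$ whenever $y\to\infty$, $t'\to t$ and $\phi_\xi$ is continuous at $t$. On $\mathbb Z$ the convergence is termwise.
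- The rest equals $L_A^+(z)-L_A^-(z)$, where $L_A^\pm$ is the integral of $|\Phi(\cdot,z)|$ over the cells that occur in $\Lambda_A^\pm$.

Hence $L_A^+-L_A^-$ is negligible. Since $U(I_j)\to p/m>0$, for large $A$
$$\frac p{2m}\,\underline\Lambda_A^\pm\le L_A^\pm\le\frac{2p}m\,\Lambda_A^\pm .$$
The claim follows.

*Claim 2: (O) implies (C$^+$).*

Let $S_i$ be the random walk with step $\xi$. Its renewal measure satisfies the classical Blackwell theorem, with limit $\lambda/m$ [8, Ch. XI]. So there is $s_0>0$ such that, for each $s\ge s_0$ in $G$, some $S_i$ lies in $(s,s+1)$ with positive probability. On $\mathbb Z$, read $\{s\}$ for $(s,s+1)$.

By (O), choose $B$ such that $\mathbf P(\tau_x<\infty,\ X_{\tau_x}\le x+B)\ge p/2$ for large $x$. There is $n_0$ such that
$$\mathbf P_y(X\text{ visits }I_j\text{ before }\tau_{j+n_0})\ge1/n_0\qquad(j\ge n_0,\ \ s_0\le j-y\le s_0+B).\tag{15}$$
Otherwise take a counterexample $(j_n,y_n)$ for each $n_0=n$, and pass to a subsequence with $j_n-y_n\to s$. The finite-dimensional laws of $(X_i-y_n)$ under $\mathbf P_{y_n}$ converge to those of $(S_i)$. So the probabilities in (15) have a positive lower limit, a contradiction.

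Apply (15) at time $\tau_{j-s_0-B}$. For large $j$, the chain visits $I_j$ before $\tau_{j+n_0}$ with probability at least $p/(2n_0)$. For large $A$ and $x=z-A/2$ it follows that
$$\mathbf P(\tau_x<\infty,\ X_{\tau_x}>z)\ge\mathbf E\sum_{i<\tau_x}P(X_i,(z,\infty))\ge\frac p{2n_0}\,\underline\Lambda_A^+(z).$$
The left side is negligible by (O). ∎

## 6. Proof of Theorem 3

For large $x$, let $\eta_x$ equal $1$ with probability $v(x)$ and otherwise be distributed as $\xi$. Its mean is $v(x)$. By Potter's bounds, for large $R$,
$$\mathbf E[|\xi|;|\xi|>R]\le\sum_{i\ge0}\frac{V(2^{i+1}R)}{2^iR}\le C\,\frac{V(R)}R.\tag{16}$$
Hence $T_x(R)\asymp(1+V(R))/(1+R)$, uniformly in $R>0$ and large $x$. Conditions (M1)–(M4) follow by regular variation. In particular, $\limsup_xT_x(A\ell(x))/v(x)\le CA^{1-\alpha}$.

We check the three quantities in Theorem 2.

*The quantity $\Delta_A$.* We have $|\phi_{\eta_x}-\phi_\xi|\le v(x)(|\phi_\xi|+\mathbf 1_{[0,1)})$. The ratio $v(x)/M_x(|t|)$ is at most $1$ and tends to $0$ for each $t$. Dominated convergence and (1), used with $A^2$ in place of $A$, give $\Delta_A(x)\to0$.

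*The quantity $D_A$.* The tail bound and Karamata's theorem give $\int_{|t|>R}|\phi_y|\le CV(R)/R$ for large $y$ and $R$. So $\limsup_xD_A(x)\le CA^{1-\alpha}$.

*The quantity $\Lambda_A$.* For large $A$ its $j$-th term is at most
$$\frac{C\,V(|j-x|)}{v(j)\,|j-x|^2}.$$
The terms with $x/2\le j\le2x$ sum to at most $CV(A\ell)/(A\ell\,v(x))$, which tends to $CA^{1-\alpha}$. By Karamata's theorem the other terms sum to at most $CV(x)/(xv(x))$. This tends to $0$, because its index is $1-\alpha+\beta<0$.

So Theorem 2 applies.

For the recursion, $\xi(y)=\max(-y,\ v(y)+\xi)$. By (16) the tail bound holds, and $\mathbf E\xi(y)=v(y)+O(V(y)/y)\sim v(y)$. For large $x$, the supremum in (1) is at most $\mathbf P(t-2v(x)<\xi\le t)$. Its integral against $1+|t|$ is $O(v(x))$, so (1) holds. Finally $p=1$, because the chain dominates a nondegenerate centred random walk. ∎

**Remark.** Theorem 2 also contains the finite-variance result [2, Corollary 7]. Its hypotheses include the following, for some increasing $s=o(1/v)$:

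- $\xi(y)\Rightarrow\xi$, where $\xi$ is aperiodic;
- $v\downarrow0$, $xv(x)\to\infty$ and $(1/v)'\to0$;
- the jumps truncated at $s(y)$ have mean $\sim v(y)$ and a square-integrable majorant;
- $\mathbf P(|\xi(y)|\ge s(y))\le r(y)v(y)$, with $r$ nonincreasing and integrable.

Take $\eta_x$ as above and $\ell=1/v$. Then $T_x(R)\asymp1/(1+R)$ and (M1)–(M4) hold. For fixed $A$, jumps of size at least $s(y)$ contribute $O(r(x/2)/v(x))=o(1)$ to $D_A$ and $\Delta_A$, since $r(x)=o(1/x)$. The remaining contributions tend to $0$ by the drift assumption and dominated convergence. For large $x$, only jumps of size at least $s(y)$ occur in $\Lambda_A(x)$, so $\Lambda_A(x)\le\sum_{j\ge A}r(j)$.

## 7. Proof of Theorem 4

**Step 1: a small driftless perturbation with a large effect.** We also write $F$ for the kernel of the random walk with step law $F$. This walk is centred, hence recurrent. Its potential kernel (see [9]) is
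$$a(y)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos y\theta}{1-\hat F(\theta)}\,d\theta .$$
The formula gives $Fa-a=\mathbf 1_{\{0\}}$. Since $1-\hat F(\theta)\sim c|\theta|^\alpha$, it also gives $a(y)\sim c'|y|^{\alpha-1}$.

Fix $\varepsilon\in(0,\frac12]$, a large $y_0$, and $w>y_0$. Define a kernel $Q$ by changing the jump law at the sites $y_0\le y\le w$ only. At such a site, multiply $F\{t\}$ by $1+\varepsilon$ for $|t|>3y$, and take the added mass from $t=0$.

All jump laws of $Q$ are symmetric and lie within a factor $1\pm\varepsilon$ of $F$. The kernel $Q$ is irreducible and differs from $F$ at finitely many sites, so it is recurrent. Let $\pi$ be its invariant measure. For $y_0\le y\le w$,
$$(Q-F)a(y)=\varepsilon\sum_{|t|>3y}F\{t\}\big(a(y+t)-a(y)\big)\ge\frac{c\,\varepsilon}y.\tag{17}$$

Suppose $\pi$ is bounded. The function $u_K=(K-a)^+$ has finite support. Jensen's inequality gives $Fu_K-u_K\ge-\mathbf 1_{\{0\}}$. As $\sum(Fu_K-u_K)=0$, we get $\sum|Fu_K-u_K|\le2$. Invariance of $\pi$ gives $\sum\pi\,(Qu_K-u_K)=0$, and therefore
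$$\sum_y\pi(y)\,(Q-F)(a\wedge K)(y)=\sum_y\pi(y)(Fu_K-u_K)(y)\le2\sup\pi .$$
Let $K\to\infty$ and use (17):
$$c\,\varepsilon\,\inf\pi\sum_{y=y_0}^w\frac1y\le2\sup\pi .$$
So, whether or not $\pi$ is bounded, $\sup\pi/\inf\pi$ exceeds any given number once $w$ is large.

For each $n\ge2$, taking $\varepsilon=1/n$, we thus obtain a kernel $Q_n$ and sites $r_n,r_n'$ with $\pi(r_n)/\pi(r_n')>n$. This ratio is the expected number of visits to $r_n$ in an excursion from $r_n'$. Hence some finite set of paths from $r_n'$ to $r_n$, none returning to $r_n'$, has total $Q_n$-weight greater than $n$. Let $[-w_n,w_n]$ contain these paths and all the perturbed sites.

**Step 2: the chain.** Choose integers $x_n$ such that $w_n/x_n\to0$ and the blocks $x_n+[-w_n,w_n]$ are disjoint and positive. Define $P$ as follows.

- At $y\ge0$, start from the jump law of $Q_n$ at $y-x_n$ if $y$ lies in the $n$-th block, and from $F$ otherwise. Then move mass $v(y)$ from the jump $0$ to the jump $+1$.
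- Negative states jump to $0$.

The required drift and the uniform convergence of the ratios are clear.

For transience, let $h(y)=(y\vee1)^{-\delta}$ with $0<\delta<\alpha-1-\beta$. Use Taylor's formula for jumps $|t|\le y/2$, and the tail bound for the other jumps. For large $y$ this gives
$$Ph(y)-h(y)\le-\delta\,v(y)\,y^{-1-\delta}+Cy^{-\alpha}<0 .$$
Since $h>0$ and $h(y)\to0$, optional stopping shows that the chain started far to the right avoids $0$ with positive probability. Being irreducible, it is transient. Negative states lead to $0$, so $X_n\to\infty$ a.s.

Each transition probability from a site $y$ in the $n$-th block is at least $1-4v(y)$ times the corresponding one of $Q_n$. So we can take $x_n$ so large that the translated paths from Step 1 have total $P$-weight at least $n$. Decomposing at the last visit to $x_n+r_n'$ gives
$$U\{x_n+r_n\}\ge n\,U\{x_n+r_n'\}.$$
Since $v(x_n+r_n)/v(x_n+r_n')\to1$, the sequence $\log(v(y)U\{y\})$ is unbounded. ∎

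The invariant measure of $F$ is constant. The same last-visit inequality, applied in both directions with paths of $F$, therefore gives $U\{y+1\}/U\{y\}\to1$. So the renewal asymptotics also fail on sufficiently slowly growing intervals, which is the form used in [2, Theorem 3].

## References

1. D. Korshunov, The key renewal theorem for a transient Markov chain, *J. Theoret. Probab.* 21 (2008), 234–245; arXiv:0711.2169.
2. D. Denisov, D. Korshunov, V. Wachtel, Renewal theory for transient Markov chains with asymptotically zero drift, *Trans. Amer. Math. Soc.* 373 (2020), 7253–7286. Numbering follows arXiv:1907.07940.
3. D. Denisov, D. Korshunov, V. Wachtel, *Markov Chains with Asymptotically Zero Drift: Lamperti's Problem*, Cambridge University Press, 2025; preprint version arXiv:1612.01592.
4. N. Georgiou, M. V. Menshikov, D. Petritis, A. R. Wade, Markov chains with heavy-tailed increments and asymptotically zero drift, *Electron. J. Probab.* 24 (2019), no. 62; arXiv:1806.07166.
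5. P. Erdős, W. Feller, H. Pollard, A property of power series with positive coefficients, *Bull. Amer. Math. Soc.* 55 (1949), 201–204.
6. M. V. Kartashov, Improvement of the stability of solutions of an inhomogeneous perturbed renewal equation on the semiaxis, *Theory Probab. Math. Statist.* 84 (2012), 65–78.
7. S. Karlin, On the renewal equation, *Pacific J. Math.* 5 (1955), 229–257.
8. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
9. F. Spitzer, *Principles of Random Walk*, 2nd ed., Springer, 1976.
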